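\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Nn}{\mathcal N_n}
\newcommand{\LK}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sc Lipschitz-Killing Curvatures for Arithmetic Random Waves in Every Dimension and Beyond the Second Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
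Cammarota, Marinucci and Rossi showed, under a moment hypothesis, that on the two-dimensional torus the Lipschitz-Killing Curvatures of excursion sets of Arithmetic Random Waves fluctuate to first order like the $L^2$-norm of the wave. We remove the hypothesis and prove the formula for all the curvatures in every dimension $d\ge2$, with the optimal exponent in the remainder. We then find the asymptotic law of the remainder: it is an explicit quadratic form plus an independent Gaussian variable. This gives limit theorems at the levels where the first-order term vanishes. For $d=2$ the Euler-Poincar\'e characteristic at the levels $\pm1$ has a non-Gaussian, non-universal limit. For $d\ge5$ the Gaussian part prevails, and in particular the nodal volume satisfies a Central Limit Theorem.
\end{abstract}

\section{Introduction and general framework}

\subsection{Toral eigenfunctions and Arithmetic Random Waves}

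The Gaussian Laplace eigenfunctions of the flat torus are known as Arithmetic Random Waves. Their study began with \cite{ORW,RW}, and much of it concerns the size of the nodal set \cite{KKW,MPRW,PR,BM,Cam,CL}. Cammarota, Marinucci and Rossi \cite{CMR} considered the area, boundary length and Euler-Poincar\'e characteristic of excursion sets in dimension two. The present paper strengthens their main theorem.

Let $d\ge2$ and $\T^d=\R^d/\Z^d$, and let $S$ be the set of positive integers that are sums of $d$ squares. For $n\in S$ put
\[
E_n=4\pi^2n,\qquad \Lambda_n=\{\lambda\in\Z^d:|\lambda|^2=n\},\qquad \Nn=|\Lambda_n|.
\]
The Arithmetic Random Wave of energy $E_n$ is
\[
f_n(x)=\frac1{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n}a_\lambda e^{2\pi i\langle\lambda,x\rangle},\qquad x\in\T^d,
\]
where the $a_\lambda$ are standard complex Gaussian variables ($\E|a_\lambda|^2=1$), independent except that $a_{-\lambda}=\overline{a_\lambda}$. It is stationary, with covariance $r_n(x)=\Nn^{-1}\sum_\lambda e^{2\pi i\langle\lambda,x\rangle}$. Since $\Lambda_n$ is invariant under signed permutations of the coordinates, $\nabla f_n(x)$ has covariance matrix $(E_n/d)I$.

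\subsection{Notation}

Throughout, $0\le k\le d$ and
\[
j:=d-k,\qquad L:=\sqrt{E_n/d}.
\]
Let $\omega_j$ be the volume of the unit ball of $\R^j$, and let $\tr_i$ denote the $i$-th elementary symmetric function of the eigenvalues of a symmetric form. For a smooth domain $A$, with second fundamental form $\mathrm{II}$ (positive for a ball), and a weight $\psi$, set
\begin{equation}\label{defLK}
\LK_d(A;\psi)=\int_A\psi,\qquad \LK_k(A;\psi)=\frac1{j\omega_j}\int_{\partial A}\psi\,\tr_{j-1}(\mathrm{II})\,d\mathcal H^{d-1}\quad(k<d).
\end{equation}
The Lipschitz-Killing Curvatures of the excursion set at level $u\in\R$ are
\[
\LK_k(n;u):=\LK_k(\{x\in\T^d:f_n(x)\ge u\};1).
\]
Thus $\LK_d$ is the volume, $\LK_{d-1}$ is half the boundary volume and $\LK_0$ is the Euler-Poincar\'e characteristic. We write $\overline\LK_k=\LK_k-\E\LK_k$ and $\widetilde\LK_k=\overline\LK_k/\sqrt{\Var\LK_k}$.

Let $\theta_\lambda=\lambda/\sqrt n$, and let $\mu_n$ be the uniform probability measure on these directions. For $d=2$ put $\hat\mu_n(4)=\int z^4d\mu_n(z)\in[-1,1]$. The spectral correlation sets are
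\[
S_q(n)=\{(\lambda_1,\dots,\lambda_q)\in\Lambda_n^q:\lambda_1+\dots+\lambda_q=0\},\qquad\text{so that}\quad \int_{\T^d}r_n^q=\frac{|S_q(n)|}{\Nn^q}.
\]
We split $S_4(n)$ into the set $S_4^0(n)$ of permutations of quadruples $(\lambda,-\lambda,\mu,-\mu)$ and its complement $S_4^*(n)$.

The standard Gaussian density and distribution function are $\phi$ and $\Phi$. The Hermite polynomials are given by $H_q\phi=(-1)^q\phi^{(q)}$, and $H_{-1}\phi:=1-\Phi$. The variables $Z,Z_0,Z_1,\dots$ are independent standard Gaussians, independent of $f_n$, and $d_W$ is the $1$-Wasserstein distance. Limits are taken along sequences with $\Nn\to\infty$. Implied constants may depend on $d$, on an arbitrary $\eps>0$ and on the order of the chaos considered. They depend on $u$ only in lower bounds and in the corollaries.

\section{Main results}\label{sec-main}

We begin with the expected values, which are an instance of the Gaussian Kinematic Formula \cite{AT} (see Appendix \ref{app-mean}).

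\begin{lemma}\label{expval}
For $n\in S$ and $u\in\R$ we have $\E\LK_k(n;u)=m_k(u)L^j$, where
\[
m_k(u):=\frac{\beta_k}{(2\pi)^{j/2}}H_{j-1}(u)\phi(u),\qquad \beta_k:=\binom dk\frac{\omega_d}{\omega_k\omega_j}.
\]
\end{lemma}

The fluctuations involve the centred norm of $f_n$ and a traceless matrix which measures its anisotropy. With $\Pi_\theta:=d\,\theta\theta^t$ and $\zeta_\lambda:=|a_\lambda|^2-1$, these are
\[
s_n:=\|f_n\|_{L^2(\T^d)}^2-1=\frac1{\Nn}\sum_{\lambda\in\Lambda_n}\zeta_\lambda,\qquad
T_n:=\frac1{\Nn}\sum_{\lambda\in\Lambda_n}\zeta_\lambda(\Pi_{\theta_\lambda}-I).
\]
Define the coefficients
\begin{align*}
c_k(u)&:=-\frac u2m_k'(u)=\frac{\beta_k}{2(2\pi)^{j/2}}\,uH_j(u)\phi(u),\\
b_k(u)&:=\frac{u^2m_k''(u)+3um_k'(u)}8,\qquad
g_k(u):=\frac{j\,(j(d+1)-2)}{4d(d-1)(d+2)}\,m_k(u),
\end{align*}
and the centred quadratic form
\begin{equation}\label{defQ}
\mathcal Q_k(n;u):=b_k(u)\Big(s_n^2-\frac2{\Nn}\Big)-g_k(u)\Big(\tr T_n^2-\frac{2d(d-1)}{\Nn}\Big).
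\end{equation}

\begin{theorem}\label{mainterm}
Let $d\ge2$, $0\le k\le d$, $n\in S$ and $u\in\R$. Then
\begin{equation}\label{main}
\overline\LK_k(n;u)=\Big(\frac{E_n}d\Big)^{\frac{d-k}2}\big(c_k(u)\,s_n+\mathcal R_k(n;u)\big),\qquad \mathcal R_k=\mathcal Q_k+\mathcal W_k,
\end{equation}
where $\mathcal R_k$ is orthogonal to the Wiener chaoses of order at most two and, uniformly in $u$,
\[
\begin{array}{lll}
d=2:&\E\mathcal R_k^2\ll\Nn^{-2},&\E\mathcal W_k^2\ll|S_6(n)|\,\Nn^{-6}\ll\Nn^{-5/2};\\[3pt]
d=3:&\E\mathcal R_k^2\ll\Nn^{-2+\eps},&\E\mathcal W_k^2\ll|S_3(n)|\,\Nn^{-3}+\Nn^{-13/6+\eps};\\[3pt]
d\ge4:\quad&\E\mathcal R_k^2\ll\Nn^{-\frac d{d-2}+\eps},\quad&\E\mathcal W_k^2\ll\Nn^{-\frac d{d-2}+\eps}.
\end{array}
\]
\end{theorem}

For $d=2$ the bound on $\mathcal R_k$ is the conclusion of \cite[Theorem 2.4]{CMR}. For $k=0$ it is obtained there under Condition 2.2 of that paper, a uniform bound on the second factorial moment of the Euler-Poincar\'e characteristic in a square of side $E_n^{-1/2}$. No hypothesis is needed here. The bound $|S_6(n)|\ll\Nn^3$ in the recent preprint \cite{XZ} improves the exponent $5/2$ to $3$; we do not use it.

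Our second theorem describes the law of the remainder. Call the pair $(k,u)$ \emph{antisymmetric} if $u=0$ and $d-k$ is even; these pairs are discussed in Remark \ref{rem-nodal}.

\begin{theorem}\label{remainder}
Let $d\ge2$, and fix a pair $(k,u)$ which is not antisymmetric. Put $v_n^2=\E\mathcal W_k(n;u)^2$ and $\sigma_n^2=\Nn^{-2}+v_n^2$. As $\Nn\to\infty$,
\[
d_W\left(\frac{\mathcal R_k(n;u)}{\sigma_n},\ \frac{\mathcal Q_k(n;u)+v_nZ}{\sigma_n}\right)\longrightarrow0 .
\]
If $d\ge4$, then moreover $v_n^2\gg\Nn^{-d/(d-2)}$.
\end{theorem}

Theorem \ref{mainterm} gives a quantitative Central Limit Theorem whenever its first term is present.

\begin{corollary}\label{cor1}
If $uH_{d-k}(u)\ne0$, then $\Var\LK_k(n;u)\sim2c_k(u)^2L^{2j}/\Nn$. The distance $d_W(\widetilde\LK_k(n;u),Z)$ is $O(\Nn^{-1/2})$ for $d=2$, $O(\Nn^{-1/2+\eps})$ for $d=3$, and $O(\Nn^{-1/(d-2)+\eps})$ for $d\ge4$.
\end{corollary}

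Apart from the antisymmetric pairs, $c_k(u)$ vanishes exactly at the roots of $H_{d-k}$. At such a root $j\ge1$ and $H_{j-1}(u)\ne0$, so $g_k(u)\neq0$. Put
\[
\mathcal M:=2b_k(u)(Z_0^2-1)-g_k(u)\times
\begin{cases}
2\big((1+\eta)Z_1^2+(1-\eta)Z_2^2-2\big),&d=2,\\[2pt]
\frac{12}5\sum_{i=1}^5(Z_i^2-1),&d=3,\\[2pt]
\frac83\sum_{i=1}^9(Z_i^2-1),&d=4,
\end{cases}
\]
where $\eta\in[-1,1]$ is a parameter.

\begin{corollary}\label{cor2}
Let $u$ be a root of $H_{d-k}$ and let $\Nn\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $d=2$ and $\hat\mu_n(4)\to\eta$, or that $d=3$ and $|S_3(n)|=o(\Nn)$ (which holds for odd $n$). Then $\Nn L^{-j}\,\overline\LK_k(n;u)\to\mathcal M$ in law, with convergence of the variances. In particular, for $d=2$,
\begin{gather*}
\Var\LK_0(n;\pm1)\sim\frac{3+2\eta^2}{64\pi^3e}\,\frac{E_n^2}{\Nn^2},\\
\widetilde\LK_0(n;\pm1)\ \xrightarrow{\ \rm law\ }\ \pm\frac{3-Z_0^2-(1+\eta)Z_1^2-(1-\eta)Z_2^2}{\sqrt{6+4\eta^2}}.
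\end{gather*}
\item[(b)] If $d=4$, then $\Nn^{-2}\ll E_n^{-j}\Var\LK_k(n;u)\ll\Nn^{-2+\eps}$. Every subsequential limit in law of $\widetilde\LK_k(n;u)$ has the form $w\mathcal M+vZ$, with $w\ge0$ and $v>0$.
\item[(c)] If $d\ge5$, then $n^{-d/2}\ll E_n^{-j}\Var\LK_k(n;u)\ll n^{-d/2+\eps}$, and $\widetilde\LK_k(n;u)\to Z$ in law.
\end{enumerate}
\end{corollary}

It follows that none of the exponents in the bounds for $\mathcal R_k$ in Theorem \ref{mainterm} can be improved, except for the removal of $\eps$.

\begin{remark}[Nodal case]\label{rem-nodal}
The nodal volume is $2\LK_{d-1}(n;0)$. For it, part (a) recovers the variances and limit laws of \cite{KKW,MPRW} and \cite{BM,Cam}. Part (c) shows that its fluctuations are Gaussian for all $d\ge5$.

If $(k,0)$ is antisymmetric, \eqref{defLK} shows that $\overline\LK_k(n;0)$ changes sign with $f_n$. When $d=2$, or when $n$ is odd, $-f_n$ is a translate of $f_n$ (see Appendix \ref{app-corr}). In those cases $\overline\LK_k(n;0)=0$ almost surely. For the area this was observed in \cite{KWY}. Hence for $d=2$ the limit law is now known for every $k$ and every $u$.
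\end{remark}

\section{Outline of the paper}

\subsection{On the proofs}\label{sec-outline}

From now on we write $N=\Nn$ and $S_q=S_q(n)$, and often drop $k,n,u$ from the notation. Put
\[
F(x):=f_n(x/L)=N^{-1/2}\sum_\lambda a_\lambda e^{i\sqrt d\langle\theta_\lambda,x\rangle},\qquad \X:=L^{-j}\LK_k(n;u).
\]
The vector $(F(x),\nabla F(x))$ is standard Gaussian, and $\X$ is the $k$-th curvature per unit volume of the periodic set $\{F\ge u\}\subset\R^d$.

If $d\le3$ and $4\mid n$, or if $d=4$ and $8\mid n$, then $\Lambda_n=2\Lambda_{n/4}$. Replacing $n$ by $n/4$ then changes neither $N$, $\mu_n$ and $|S_q|$ nor the law of $(F,\X,s_n,T_n)$. \emph{We therefore assume that $4\nmid n$ if $d\le3$, and that $8\nmid n$ if $d=4$.} Classical results \cite{Gro} then give
\begin{equation}\label{sizeN}
N=n^{\frac d2-1+o(1)}\ \ (d\ge3),\qquad N\gg n\prod_{p\mid n}\Big(1+\frac1p\Big)\ \ (d=4),\qquad N\asymp n^{\frac d2-1}\ \ (d\ge5).
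\end{equation}

Let $\X[q]$ be the projection of $\X$ on the $q$-th Wiener chaos, and $\X[\ge Q]=\sum_{q\ge Q}\X[q]$. We shall see that, in terms of Wick products,
\begin{equation}\label{fourier}
\X[q]=N^{-q/2}\sum_{(\lambda_1,\dots,\lambda_q)\in S_q}\alpha_q(\theta_{\lambda_1},\dots,\theta_{\lambda_q})\,{:}a_{\lambda_1}\cdots a_{\lambda_q}{:}\,,
\end{equation}
where the $\alpha_q$ are symmetric functions, bounded and Lipschitz uniformly in $n$ and $u$. Write $\X[4]=\X^0[4]+\X^*[4]$ according to $S_4=S_4^0\cup S_4^*$.

We never compute $\alpha_q$ in general. Its values at antipodal pairs of directions are derivatives of the expected curvature with respect to the spectral measure. This is enough for the first two propositions.

\begin{proposition}\label{prop-24}
We have $\X[1]=0$, $\X[2]=c_k(u)s_n$ and $\E(\X^0[4]-\mathcal Q)^2\ll N^{-3}$.
\end{proposition}

\begin{proposition}\label{prop-low}
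If $(k,u)$ is not antisymmetric, there is an integer $p\ge3$, independent of $n$, such that $\Var\X[2p]\gg n^{-d/2}$.
\end{proposition}

The tail of the expansion is controlled by any even moment of $r_n$. The proof rests on local moment bounds, which we obtain from analyticity and B\'ezout's theorem.

\begin{proposition}\label{prop-ho}
There are numbers $\delta_Q(u)$, independent of $n$ and bounded uniformly in $Q$ and $u$, with $\delta_Q(u)\to0$ as $Q\to\infty$ for each $u$, such that for every even $Q_0\ge2$ and every $Q\ge Q_0$
\[
\Var\X[\ge Q]\le C(d,Q_0)\,\delta_Q(u)\,\frac{|S_{Q_0}|}{N^{Q_0}}.
\]
\end{proposition}

The arithmetic input is collected in the next lemma, much of which is quoted from the literature. The absence of $\eps$ in part (e) is essential for Theorem \ref{remainder}.

\begin{lemma}\label{lem-corr}
Let $M_n=\max_{\xi\ne0}\#\{(\lambda,\mu)\in\Lambda_n^2:\lambda+\mu=\xi\}$.
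\begin{enumerate}
\item[(a)] $M_n=o(N)$ as $N\to\infty$.
\item[(b)] For $d=2$: $S_3=S_4^*=S_5=\emptyset$ and $|S_6|\ll N^{7/2}$.
\item[(c)] For $d=3$: $|S_3|\ll N^{1+\eps}$, $|S_4^*|\ll N^{7/4+\eps}$, $|S_5|\ll N^{17/6+\eps}$ and $|S_6|\ll N^{11/3+\eps}$.
\item[(d)] For $d\ge4$ and $q=3,4$: $|S_q|\ll N^qn^{-d/2+\eps}$.
\item[(e)] For $d\ge4$ and $q=14d$: $|S_q|\ll N^qn^{-d/2}$.
\end{enumerate}
\end{lemma}

\subsection{Discussion}

The coefficients $c_k,b_k,g_k$ come from a single function. For a positive semidefinite matrix $G\neq0$ define
\begin{equation}\label{defPsi}
w_j(G):=\int_{\mathrm{Gr}(d,j)}\sqrt{\det G|_V}\,dV,\qquad
\Psi(G):=m_k\Big(\frac u\sigma\Big)\,w_j\Big(\frac G{\sigma^2}\Big),\quad\sigma^2=\frac{\tr G}d.
\end{equation}
Here $dV$ is the invariant probability measure on $j$-dimensional subspaces, $G|_V$ is the restriction of the quadratic form to $V$, and $w_0=1$. The function $\Psi$ is bounded, rotation invariant, and real analytic on positive definite matrices. It is the expected curvature density of a stationary Gaussian field with variance $\sigma^2$ and gradient covariance $G$ (Lemma \ref{lem-mean}). We show in \S\ref{sec-24} that, for traceless $T$,
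\begin{equation}\label{taylor}
\Psi((1+s)I+T)=m_k(u)+c_k(u)s+b_k(u)s^2-g_k(u)\tr T^2+O(|s|^3+\|T\|^3).
\end{equation}
Now $(1+s_n)I+T_n$ is the matrix $G_n=L^{-2}\int_{\T^d}\nabla f_n\nabla f_n^t$. So \eqref{main} reads
\[
L^{-j}\,\overline\LK_k(n;u)=\Psi(G_n)-\E\Psi(G_n)+\mathcal W_k+O_{L^2(\mathbb P)}(N^{-3/2}).
\]
In other words, after centring and up to $\mathcal W_k$, each sample obeys the Gaussian Kinematic Formula with its own empirical variance and gradient covariance. On the torus, this provides the second-order kinematic formula in arbitrary dimension that was anticipated in \cite[\S3.2]{CMR}.

\subsubsection{Previous work}

Besides \cite{CMR}, the closest results concern the volume of level sets. The nodal variance and limit law were found in \cite{KKW,MPRW} for $d=2$ and in \cite{BM,Cam} for $d=3$. The fourth chaos at non-zero levels is studied in \cite{CMMR}. Thus for $k=d-1$ in low dimension, \eqref{defQ} is a reformulation of known computations. For $d\ge4$, Cherubini and Laaksonen \cite{CL} bound the nodal variance from above, and for the nodal volume the upper bound in Corollary \ref{cor2}(c) is theirs. We know of no earlier matching lower bound or limit theorem for the nodal volume when $d\ge4$, nor of a limit theorem for $\LK_0(n;\pm1)$ when $d=2$.

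The reduction of the second chaos to the norm in dimension two is surveyed in \cite{Vid}, and the effect of fixing the norm is studied in \cite{GMPPS}. Central Limit Theorems for curvatures of Euclidean fields with decaying correlations are proved in \cite{EL,KV,Mul}. The dependence of mean curvatures on anisotropy is studied in \cite{BiDe}.

Several of our tools are borrowed. Reading chaotic kernels from shifted expectations is Stroock's formula \cite{Str}. The split into singular and non-singular parts in \S\ref{sec-ho} follows \cite{ORW,DNPR,PR,CMR}. Lemma \ref{lem-zeros} combines a quantitative Bulinskaya argument, as in Nazarov and Sodin \cite{NS}, with approximation by polynomials of low degree, in the spirit of Diatta and Lerario \cite{DL}.

\subsubsection{Some more remarks}

\begin{remark}[On non-degeneracy]
Moment bounds for critical points usually assume that some jets of the field are non-degenerate; see \cite{GS}. This fails to hold uniformly in $n$, since for $d=2$ the covariance of $\nabla^2F(x)$ degenerates as $\hat\mu_n(4)\to\pm1$. Our proofs use only the density of $(F(x),\nabla F(x))$.
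\end{remark}

\begin{remark}[On what remains open]
For $d\ge4$ we determine $v_n$ only up to a factor $N^\eps$. In particular we do not decide whether $w>0$ in Corollary \ref{cor2}(b). For antisymmetric pairs with $d\ge3$ and $n$ even we prove only the upper bounds of Theorem \ref{mainterm}.
\end{remark}

\subsection{Plan}

In \S\ref{proofs} we state the chaotic expansion and deduce the main results from the statements of \S\ref{sec-outline}. The expansion is proved in \S\ref{sec-ce}, Proposition \ref{prop-24} in \S\ref{sec-24}, and Propositions \ref{prop-low} and \ref{prop-ho} in \S\ref{sec-ho}. The appendices contain the local moment bounds, the lattice point estimates and the expected values.

\section{Proofs of the main results}\label{proofs}

\subsection{Wiener chaos}\label{sec-chaos}

We refer to \cite{Jan,NP} for the following facts. The $a_\lambda$, $\lambda\in\Lambda_n$, are an orthonormal basis of the complexified Gaussian space of $f_n$. An element of the $q$-th chaos has the form $I_q(K)=\sum K(\lambda_1,\dots,\lambda_q)\,{:}a_{\lambda_1}\cdots a_{\lambda_q}{:}$ with $K$ symmetric, and $\E|I_q(K)|^2=q!\|K\|^2$, where $\|K\|$ is the $\ell^2$-norm.

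For $1\le r<q$, let $K_r$ be $K$ viewed as a $\Lambda_n^r\times\Lambda_n^{q-r}$ matrix. The contraction $K\otimes_rK$ equals $K_r^tPK_r$, where $P$ is the permutation matrix that changes the sign of all frequencies. Hence
\begin{equation}\label{contr}
\|K\otimes_rK\|\le\|K_r\|_{\rm op}\|K\|.
\end{equation}
We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. The first says that a real sequence in a fixed chaos, with convergent variance, is asymptotically Gaussian if all its contractions tend to zero. The second says that a vector whose components lie in fixed chaoses, with convergent covariance matrix, is asymptotically Gaussian if each component is.

\subsection{Chaotic expansions of Lipschitz-Killing curvatures}

Fix a continuous $\psi\ge0$ with $\int\psi=1$, supported in the ball $B(0,r_0)$. The radius $r_0<1$ depends only on $d$ and is chosen in \S\ref{sec-tail}. Put
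\[
X(g):=\LK_k(\{g\ge u\};\psi),\qquad X_x:=X(F(x+\cdot)).
\]
By periodicity,
\begin{equation}\label{average}
\X=L^{-d}\int_{[0,L]^d}X_x\,dx.
\end{equation}

\begin{lemma}\label{lem-local}
For every $p<\infty$, $\sup_{n,u}\E|X_0|^p<\infty$. For each $u$, the quantity $\tau_Q(u):=\sup_n\E (X_0[\ge Q])^2$ tends to $0$ as $Q\to\infty$.
\end{lemma}

This is proved in Appendix \ref{app-local}. Write $Jg=(g,\nabla g,\nabla^2g)$ for the $2$-jet of $g$, with values in $\R^D$, $D=(d+1)(d+2)/2$.

\begin{lemma}\label{lem-ce}
There are a constant $B=B(d)\ge1$ and symmetric $q$-tensors $A_q$ on $\R^D$, depending on $k,n,u$ but not on $\psi$, such that for all $q\ge1$
\[
q!\,\|A_q\|^2\le B^q,\qquad X_x[q]=\int\psi(y)\,\big\langle A_q,{:}JF(x+y)^{\otimes q}{:}\big\rangle\,dy.
\]
Extend $A_q$ multilinearly to $\C^D$, and put
\[
z(\theta):=(1,i\sqrt d\,\theta,-\Pi_\theta),\qquad\alpha_q(\theta_1,\dots,\theta_q):=A_q(z(\theta_1),\dots,z(\theta_q)).
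\]
Then for all $p\ge1$ and all unit vectors $\theta_1,\dots,\theta_p$,
\begin{equation}\label{diag}
p!\,(2p-1)!!\;\alpha_{2p}(\theta_1,-\theta_1,\dots,\theta_p,-\theta_p)=\Psi^{(p)}(I)[\Pi_{\theta_1},\dots,\Pi_{\theta_p}].
\end{equation}
\end{lemma}

Since $JF(x)=N^{-1/2}\sum_\lambda a_\lambda z(\theta_\lambda)e^{2\pi i\langle\lambda,x\rangle/L}$, the lemma and \eqref{average} give \eqref{fourier}, with the stated properties of $\alpha_q$. In particular
\begin{equation}\label{varq}
\Var\X[q]\ll|S_q|N^{-q},\qquad\Var\X^*[4]\ll|S_4^*|N^{-4},\qquad \Var\X^0[4]\ll N^{-2}.
\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{mainterm}]
By Proposition \ref{prop-24}, \eqref{main} holds with $\mathcal R=\X[\ge3]$ and
\begin{equation}\label{splitW}
\mathcal W=(\X^0[4]-\mathcal Q)+\X[3]+\X^*[4]+\X[5]+\X[\ge6].
\end{equation}
Both $\X^0[4]$ and $\mathcal Q$ are quadratic polynomials in the $|a_\lambda|^2$. They are therefore orthogonal to the last four terms, and \eqref{splitW} is an orthogonal sum. Proposition \ref{prop-24} and \eqref{varq} also give
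\begin{equation}\label{varR}
\E\mathcal Q^2\ll N^{-2},\qquad\E\mathcal R^2=\E\mathcal Q^2+\E\mathcal W^2+O(N^{-5/2}).
\end{equation}
By \eqref{varq} and Proposition \ref{prop-ho} with $Q=Q_0=6$,
\[
\E\mathcal W^2\ll\frac1{N^3}+\frac{|S_3|}{N^3}+\frac{|S_4^*|}{N^4}+\frac{|S_5|}{N^5}+\frac{|S_6|}{N^6}.
\]
The first term can be dropped because $|S_6|\ge N^3$. For $d=2,3$ apply Lemma \ref{lem-corr}(b),(c). For $d\ge4$ the last two terms are at most $|S_4|/N^4$, since $|r_n|\le1$; now apply Lemma \ref{lem-corr}(d) and \eqref{sizeN}. The bounds for $\mathcal R$ follow from \eqref{varR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remainder}]
By \eqref{splitW} and Proposition \ref{prop-low}, $v_n^2\gg n^{-d/2}$. For $d\ge4$ this is $\gg N^{-d/(d-2)}$ by \eqref{sizeN}.

\emph{Step 1: the tail.} If $d\le3$ take $Q_0=4$; then $|S_4|/N^4\ll N^{-2}\le\sigma_n^2$. If $d\ge4$ take $Q_0=14d$; then $|S_{Q_0}|/N^{Q_0}\ll n^{-d/2}\ll\sigma_n^2$. In both cases Proposition \ref{prop-ho} gives
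\begin{equation}\label{tail}
\lim_{Q\to\infty}\ \sup_n\ \sigma_n^{-2}\Var\X[\ge Q]=0.
\end{equation}

\emph{Step 2: contractions.} For $q\ge3$ let $W^{(q)}=\X[q]$, except that $W^{(4)}=\X^*[4]$. Let $K$ be the kernel of $W^{(q)}$, and let $\pi_r(\xi)$ be the probability that $r$ independent uniform elements of $\Lambda_n$ have sum $\xi$. Since $K$ is supported on $S_q$, the matrix $K_r$ is a direct sum of blocks indexed by $\xi=\lambda_1+\dots+\lambda_r$. By \eqref{fourier}, the squared Hilbert--Schmidt norm of the block $\xi$ is $O(\pi_r(\xi)\pi_{q-r}(-\xi))$.

We have $\pi_r\le1/N$ for all $r\ge1$, and $\pi_2(\xi)\le M_n/N^2$ for $\xi\ne0$. For $r\ge3$ and all $\xi$,
\[
\pi_r(\xi)=\sum_{\xi'}\pi_2(\xi')\pi_{r-2}(\xi-\xi')\le\frac{M_n+1}{N^2}.
\]
So every block has squared norm $O((M_n+1)/N^3)$, except possibly the block $\xi=0$ when $r$ and $q-r$ are both at most $2$. That block is zero: for $q=3$ because $0\notin\Lambda_n$, and for $q=4$ because we have removed $S_4^0$. By Lemma \ref{lem-corr}(a), $\|K_r\|_{\rm op}=o(1/N)=o(\sigma_n)$. As $\|K\|\le\sigma_n$, \eqref{contr} shows that all contractions of $K/\sigma_n$ tend to zero.

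\emph{Step 3: conclusion.} It suffices to prove the claim along some subsequence of any given sequence. Put $U_n=\sqrt N(s_n,T_n)$. We may assume that the covariance matrix of $U_n$ converges, that $v_n/\sigma_n\to v$ and $1/(N\sigma_n)\to w$, and that $\Var W^{(q)}/\sigma_n^2\to\nu_q$ for each $q\ge3$. By \eqref{splitW}, \eqref{tail} and Proposition \ref{prop-24}, $\sum_q\nu_q=v^2$.

The vector $U_n$ lies in the second chaos. It is a normalized sum of $N/2$ independent copies of $\zeta_\lambda$ with bounded vector coefficients, so it converges to a Gaussian vector $U$. Different chaoses are orthogonal. By Step 2 and the theorems in \S\ref{sec-chaos}, for fixed $Q$ the pair $(U_n,\sigma_n^{-1}\sum_{3\le q<Q}W^{(q)})$ converges in law to $(U,(\sum_{q<Q}\nu_q)^{1/2}Z)$, with $Z$ independent of $U$. Letting $Q\to\infty$ and using \eqref{tail}, we obtain $(U_n,\mathcal W/\sigma_n)\to(U,vZ)$.

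Finally, $N\mathcal Q=P(U_n)$ for a fixed quadratic polynomial $P$. Hence both variables in the statement converge in law to $wP(U)+vZ$. They are bounded in $L^2$, so they also converge in $d_W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By orthogonality $\Var\X=2c_k^2/N+\E\mathcal R^2$, and $\E\mathcal R^2=o(1/N)$. The $L^2$-distance from $\widetilde\LK_k$ to $\operatorname{sgn}(c_k)\sqrt{N/2}\,s_n$ is thus $O((N\E\mathcal R^2)^{1/2})$. The latter variable is a normalized sum of $N/2$ i.i.d.\ variables. By the Berry--Esseen theorem in Wasserstein distance, it is within $O(N^{-1/2})$ of $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We first identify $U$. We have $N\E s_n^2=2$, and $\E[s_nT_n]=0$ because $\int\Pi_\theta\,d\mu_n=I$. The covariance of $\sqrt NT_n$ is $2\int(\Pi_\theta-I)^{\otimes2}d\mu_n$, which has trace $2d(d-1)$.

For $d=2$ and $\theta=(\cos t,\sin t)$, the first row of $\Pi_\theta-I$ is $(\cos2t,\sin2t)$. The entries in the first row of $\sqrt NT_n$ are therefore uncorrelated, with variances $1\pm\hat\mu_n(4)$, and $N\tr T_n^2$ is twice the sum of their squares.

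For $d=3,4$, under our convention on $n$, $\mu_n$ tends to the uniform measure (\cite{DSP} and \cite[Chapter 11]{Iwa}). Rotations act irreducibly on the traceless symmetric matrices, a space of dimension $(d-1)(d+2)/2$. So the limiting covariance is $4d/(d+2)$ times the identity.

Thus $N\mathcal Q\to\mathcal M$ in law for $d\le4$. The variances converge because $U_n$ is bounded in every $L^p$. In case (a), $N\mathcal W\to0$ in $L^2$ by Theorem \ref{mainterm}, which proves the first assertion. For $d=2$, $k=0$ and $u=\pm1$ we have $-b_0=g_0=m_0/4$ and $m_0=\pm(8\pi^3e)^{-1/2}$, which gives the displayed formulae.

In cases (b) and (c), $v_n\gg1/N$, so $\E\mathcal R^2\asymp v_n^2\asymp\sigma_n^2$ by \eqref{varR}. The variance bounds and the form of the limits follow from the two theorems. For $d\ge5$ we have $Nv_n\to\infty$, so $\mathcal Q/\sigma_n\to0$ in $L^2$ and $\E\mathcal R^2\sim v_n^2\sim\sigma_n^2$.
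\end{proof}

\section{Lipschitz-Killing curvatures: chaotic expansion}\label{sec-ce}

\subsection{Shifted expectations}

Let $g$ be a smooth Gaussian field, not necessarily centred, such that $(g(x),\nabla g(x))$ is non-degenerate for all $x$. Then $u$ is almost surely a regular value \cite[Proposition 6.11]{AW}. For $j\ge1$ put
\[
\Xi(p,H):=\frac1{j\omega_j}|p|^{2-j}\tr_{j-1}(-H|_{p^\perp}).
\]
The weighted Kac--Rice formula states that
\begin{equation}\label{KR}
\E X(g)=\int\psi(x)\,\E\big[\Xi(\nabla g(x),\nabla^2g(x))\,\big|\,g(x)=u\big]\,p_{g(x)}(u)\,dx,
\end{equation}
where $p_{g(x)}$ is the density of $g(x)$. This is \cite[Theorem 6.10]{AW}, applied to bounded continuous truncations of the positive and negative parts of the weight, followed by monotone convergence. In our applications $\nabla g(x)$ is independent of $(g(x),\nabla^2g(x))$. Both parts are then finite, because $|p|^{2-j}$ is locally integrable in $\R^d$.

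Write $\nabla^2F(0)=W-F(0)I$. Then $W$, $F(0)$ and $\nabla F(0)$ are independent, and the entries of $W$ have bounded variances. For a deterministic smooth function $h$, \eqref{KR} gives
\begin{equation}\label{shift}
\E X(F+h)=\int\psi(x)\,\Theta(Jh(x))\,dx,
\end{equation}
where, with $\phi_d$ the standard Gaussian density on $\R^d$,
\[
\Theta(y_0,y_1,y_2):=\phi(u-y_0)\int_{\R^d}\phi_d(p-y_1)\,\E\,\Xi\big(p,W-(u-y_0)I+y_2\big)\,dp.
\]
For $j=0$, \eqref{shift} holds with $\Theta(y)=\int_u^\infty\phi(t-y_0)\,dt$.

For real $t$ and complex $y$ we have $|\phi(t-y)|\le e^{-t^2/4+2|y|^2}$. Also, $\Xi$ is a polynomial in $H$, with $|\Xi(p,H)|\ll|p|^{2-j}\|H\|^{j-1}$. Hence $\Theta$ extends to an entire function on $\C^D$, and
\begin{equation}\label{growth}
|\Theta(y)|\le Ce^{C|y|^2},\qquad C=C(d).
\end{equation}

\subsection{Proof of Lemma \ref{lem-ce}}

Define $A_q$ by the Taylor expansion $\Theta(y)=\sum_qA_q(y,\dots,y)$. Cauchy's inequalities on the polydisc of radius $\sqrt q$ and \eqref{growth} bound each of the $D^q$ entries of $A_q$ by $Ce^{CDq}q^{-q/2}$. This gives $q!\|A_q\|^2\le B^q$.

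Let $\xi$ be a real element of the Gaussian space, and $h(x)=\E[\xi F(x)]$. By Lemma \ref{lem-local}, $X_0\in L^2$, and the Cameron--Martin formula gives
\[
\E X(F+th)=\E\big[X_0\,e^{t\xi-t^2\E\xi^2/2}\big]=\sum_q\frac{t^q}{q!}\E[X_0\,{:}\xi^q{:}].
\]
Comparing powers of $t$ with \eqref{shift}, we get
\[
\E[X_0\,{:}\xi^q{:}]=q!\int\psi\,A_q(Jh,\dots,Jh)=\E\Big[{:}\xi^q{:}\int\psi\,\big\langle A_q,{:}JF^{\otimes q}{:}\big\rangle\Big].
\]
The variables ${:}\xi^q{:}$ span the $q$-th chaos. This proves the formula for $X_0[q]$, and that for $X_x[q]$ follows by translation.

For \eqref{diag}, let $t_1,\dots,t_p\ge0$ and take the independent random perturbation
\[
h(x)=\sum_{i=1}^p\sqrt{t_i}\,\Big(Z_{2i-1}\cos\big(\sqrt d\langle\theta_i,x\rangle\big)+Z_{2i}\sin\big(\sqrt d\langle\theta_i,x\rangle\big)\Big).
\]
The field $F+h$ is stationary, with gradient covariance $G=I+\sum t_i\Pi_{\theta_i}$ and variance $1+\sum t_i=\tr G/d$. By Lemma \ref{lem-mean}, $\E X(F+h)=\Psi(G)$.

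On the other hand, $Jh(x)$ is centred Gaussian with covariance $\Sigma=\sum t_i\operatorname{Re}(z(\theta_i)\otimes z(-\theta_i))$. Conditioning on $h$ and using \eqref{shift} and Wick's formula,
\[
\Psi\Big(I+\sum_it_i\Pi_{\theta_i}\Big)=\E\,\Theta(Jh(0))=\sum_{r\ge0}(2r-1)!!\,\langle A_{2r},\Sigma^{\otimes r}\rangle.
\]
Termwise integration is legitimate for small $t_i$, since $\E|Jh(0)|^q\le(Cq\sum t_i)^{q/2}$. Equating the coefficients of $t_1\cdots t_p$ gives \eqref{diag}. \qed

\section{Second and fourth chaotic components}\label{sec-24}

\subsection{Preliminary results}

We prove \eqref{taylor}. Let $T$ be traceless and $\tau=\tr T^2$. Let $T_{ab}$ be the entries of $T$ in a uniformly random orthonormal basis. Then $\E T_{11}=0$, and the fourth moments of the sphere give $\E T_{11}^2=2\tau/(d(d+2))$. The identities $\sum_aT_{aa}=0$ and $\sum_{a,b}T_{ab}^2=\tau$ then give
\[
\E T_{11}T_{22}=-\frac{2\tau}{d(d-1)(d+2)},\qquad\E T_{12}^2=\frac{\tau}{(d-1)(d+2)}.
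\]
For the restriction $T_V$ to the span of the first $j$ basis vectors it follows that
\[
\E(\tr T_V)^2=\frac{2j(d-j)\,\tau}{d(d-1)(d+2)},\qquad\E\tr(T_V^2)=\frac{j(dj+d-2)\,\tau}{d(d-1)(d+2)}.
\]
Since $\sqrt{\det(I+T_V)}=1+\frac12\tr T_V+\frac18(\tr T_V)^2-\frac14\tr(T_V^2)+O(\|T\|^3)$, we obtain
\[
w_j(I+T)=1-\frac{j(j(d+1)-2)}{4d(d-1)(d+2)}\,\tau+O(\|T\|^3).
\]
Moreover $m_k(u/\sqrt{1+s})=m_k(u)+c_k(u)s+b_k(u)s^2+O(|s|^3)$. Now \eqref{taylor} follows from
\[
\Psi((1+s)I+T)=m_k\big(u/\sqrt{1+s}\big)\,w_j\big(I+T/(1+s)\big).
\]

\subsection{Proof of Proposition \ref{secondlabel}}\label{sec-p24}
\makeatletter\global\expandafter\let\csname r@secondlabel\expandafter\endcsname\csname r@prop-24\endcsname
\def\@currentlabel{3.1}\makeatother\label{secondlabel}

As $S_1=\emptyset$, we have $\X[1]=0$. Put $\Delta=N^{-1}\sum_\lambda\zeta_\lambda\Pi_{\theta_\lambda}=s_nI+T_n$. Since ${:}a_\lambda a_{-\lambda}{:}=\zeta_\lambda$, formulae \eqref{fourier}, \eqref{diag} and \eqref{taylor} give
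\[
\X[2]=\Psi'(I)[\Delta]=c_k(u)s_n.
\]

The set $S_4^0$ is the union of three sets, one for each pairing of the four indices. Only $O(N)$ quadruples belong to more than one of them, and these contribute $O(N^{-3/2})$ in $L^2$. By symmetry and \eqref{diag},
\[
\X^0[4]=\frac1{2N^2}\sum_{\lambda,\mu}\Psi''(I)[\Pi_{\theta_\lambda},\Pi_{\theta_\mu}]\;{:}a_\lambda a_{-\lambda}a_\mu a_{-\mu}{:}+O_{L^2}(N^{-3/2}).
\]
For $\mu\ne\pm\lambda$ the Wick product equals $\zeta_\lambda\zeta_\mu$. For $\mu=\pm\lambda$ replace it by $\zeta_\lambda^2-1$. The error is $N^{-2}$ times a sum of $N/2$ independent centred variables of bounded variance. Therefore
\[
\X^0[4]=\tfrac12\Psi''(I)[\Delta,\Delta]-\tfrac12\E\Psi''(I)[\Delta,\Delta]+O_{L^2}(N^{-3/2}).
\]
By \eqref{taylor}, $\frac12\Psi''(I)[\Delta,\Delta]=b_ks_n^2-g_k\tr T_n^2$. As $\E s_n^2=2/N$ and $\E\tr T_n^2=2d(d-1)/N$, the main term is $\mathcal Q$. \qed

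\section{Higher order chaotic components}\label{sec-ho}

\subsection{Proof of Proposition \ref{prop-low}}

The function $\varphi(t)=\Psi(I+t\Pi_\theta)$ is bounded and real analytic on $(-1/d,\infty)$. It depends neither on $n$ nor on the unit vector $\theta$. By \eqref{taylor},
\[
\varphi(t)=m_k+c_kt+\big(b_k-d(d-1)g_k\big)t^2+O(|t|^3).
\]
We claim that $\varphi$ is not constant. This is clear if $c_k(u)\ne0$. Otherwise $H_j(u)=0$, so $j\ge1$ and $m_k(u),g_k(u)\ne0$. If $j=1$, then $u=0$ and $b_k=0$, so $\varphi''(0)\ne0$. If $j\ge2$, then $w_j(\Pi_\theta)=0$ because $\Pi_\theta$ has rank one, so $\varphi(t)\to0\ne\varphi(0)$ as $t\to\infty$.

A bounded non-constant function on a half-line is not a polynomial. Hence $\varphi^{(p)}(0)\ne0$ for some $p\ge3$. By \eqref{diag}, $\alpha_{2p}(\theta,-\theta,\dots,\theta,-\theta)$ is a non-zero constant, independent of $\theta$ and $n$. Since $\alpha_{2p}$ is Lipschitz uniformly in $n$, there is $c>0$, independent of $n$, such that
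\[
|\alpha_{2p}(\theta_1,-\theta_1',\dots,\theta_p,-\theta_p')|\ge c
\]
whenever all the $\theta_i,\theta_i'$ lie in one cap of radius $c$.

By the pigeonhole principle some such cap contains the directions of a set $\Lambda'\subset\Lambda_n$ with $|\Lambda'|\gg N$. Sums of $p$ elements of $\Lambda'$ take $O(n^{d/2})$ values. By the Cauchy--Schwarz inequality, the equation $\lambda_1+\dots+\lambda_p=\lambda_1'+\dots+\lambda_p'$ has $\gg N^{2p}n^{-d/2}$ solutions in $\Lambda'$. Thus
\[
\Var\X[2p]=(2p)!\,N^{-2p}\sum_{S_{2p}}|\alpha_{2p}|^2\gg n^{-d/2}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop-ho}}\label{sec-tail}

Let $\Gamma(x)=\E[JF(x)JF(0)^t]$, and let $\rho(x)$ be its Hilbert--Schmidt norm. The entries of $\Gamma$ are real and have the form $N^{-1}\sum_\lambda\gamma_\lambda e^{2\pi i\langle\lambda,x\rangle/L}$ with $\gamma_\lambda=O(1)$. Hence $\rho$ is Lipschitz, with a constant depending only on $d$. Expanding $(\rho^2)^{Q_0/2}$ also gives
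\begin{equation}\label{momrho}
L^{-d}\int_{[0,L]^d}\rho^{Q_0}\ll|S_{Q_0}|N^{-Q_0}.
\end{equation}
Choose $r_0$ so that $\rho$ varies by at most $1/(4B)$ over distances up to $2r_0$. By \eqref{average} and stationarity, $\Var\X[\ge Q]$ is the mean over $[0,L]^d$ of
\[
C_Q(x):=\E\big[X_x[\ge Q]\,X_0[\ge Q]\big].
\]

\emph{The singular part.} If $\rho(x)>1/(4B)$, the Cauchy--Schwarz inequality gives
\[
|C_Q(x)|\le\tau_Q(u)\le\tau_Q(u)\,(4B\rho(x))^{Q_0}.
\]

\emph{The non-singular part.} If $\rho(x)\le1/(4B)$, then $B\rho(x+y-y')\le1/2$ for $y,y'$ in the support of $\psi$. The covariance of $\langle A_q,{:}JF(y)^{\otimes q}{:}\rangle$ and $\langle A_q,{:}JF(0)^{\otimes q}{:}\rangle$ is $q!\langle A_q,\Gamma(y)^{\otimes q}A_q\rangle$, which has modulus at most $(B\rho(y))^q$. By Lemma \ref{lem-ce},
\begin{align*}
|C_Q(x)|&\le\iint\psi(y)\psi(y')\sum_{q\ge Q}\big(B\rho(x+y-y')\big)^q\,dy\,dy'\\
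&\le2^{Q_0-Q+1}\iint\psi(y)\psi(y')\big(B\rho(x+y-y')\big)^{Q_0}dy\,dy'.
\end{align*}

Average both bounds over $x$ and use \eqref{momrho}. This proves the proposition with $\delta_Q(u)=\tau_Q(u)+2^{-Q}$, which has the required properties by Lemma \ref{lem-local}. \qed

\appendix

\section{Technical lemmas}\label{app-local}

\begin{lemma}\label{lem-zeros}
Let $Y:\R^j\to\R^j$ be a random map which extends to an entire map on $\C^j$. Suppose that $Y(x)$ has a density bounded by $A$ for each real $x$, and that the Jacobian matrix satisfies $\E\sup_{z\in\C^j,|z|\le8}\|Y'(z)\|\le A$. Then the number $\mathcal Z$ of zeros of $Y$ in the closed unit ball satisfies
\[
\mathbb P(\mathcal Z>t)\le C\exp(-ct^{1/j}),\qquad t\ge0,
\]
where $C,c>0$ depend only on $j$ and $A$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small and $K=\delta^{-1/(2j)}$. Outside an event of probability $A/K$ we have $\|Y'\|\le K$ on the complex ball of radius $8$. We work outside this event. By Cauchy's inequalities, $\|Y''\|\le CK$ on the ball of radius $4$.

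Suppose that $Y(x)=0$ and $|Y'(x)\nu|\le\delta$ for some $|x|\le1$ and some unit vector $\nu$. By Taylor's formula, $|Y|\le CK\delta^2$ on the cylinder
\[
\{x+t\nu+y:\ |t|\le\delta,\ y\perp\nu,\ |y|\le\delta^2\},
\]
which has volume $\gg\delta^{2j-1}$. By the density bound, the set of points of $B(0,2)$ where $|Y|\le CK\delta^2$ has expected volume $O(K^j\delta^{2j})$. By Markov's inequality, such $x$ and $\nu$ exist with probability $O(K^j\delta)=O(\delta^{1/2})$. We discard this event too.

Now $\|Y'(x)^{-1}\|\le1/\delta$ at every zero $x$ in the unit ball. Choose $r=c\delta/K\le1/2$ so that $\|Y'(y)-Y'(x)\|\le\delta/4$ for $|y-x|\le2r$. Then $Y$ is injective on $\overline B(x,2r)$, so the balls $\overline B(x,r)$ around distinct zeros are disjoint.

Let $P$ be the Taylor polynomial of $Y$ of degree $\ell$ at the origin. On $B(0,2)$, both $|Y-P|$ and $\|Y'-P'\|$ are at most $CK4^{-\ell}$. This is at most $\delta r/4$ for some $\ell\le C\log(1/\delta)$. For each zero $x$, the map $y\mapsto y-Y'(x)^{-1}P(y)$ has derivative of norm at most $1/2$ on $\overline B(x,r)$, and moves $x$ by at most $r/4$. It therefore has a fixed point in that ball, which is a zero of $P$ at which $P'$ is invertible.

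By B\'ezout's theorem $P$ has at most $\ell^j$ such zeros. We have shown that
\[
\mathbb P\big(\mathcal Z>(C\log(1/\delta))^j\big)\le C\delta^{1/(2j)},
\]
which is the claim.
\end{proof}

We also need the local Crofton formula \cite[Theorem 6.13]{Fed}. For a smooth domain $A\subset\R^d$, a compactly supported weight $\psi$ and $j\ge1$,
\begin{equation}\label{crofton}
\LK_k(A;\psi)=\beta_k\int_{\mathrm{Gr}(d,j)}\int_{V^\perp}\LK_0\big(A\cap(x+V);\psi\big)\,dx\,dV.
\end{equation}
Here $\LK_0$ is computed by \eqref{defLK} inside the $j$-dimensional space $x+V$, which is transversal to $\partial A$ for almost every $(V,x)$.

\begin{proof}[Proof of Lemma \ref{lem-local}]
The field $F$ is entire, and $\E|F(z)|^2\le e^{2\sqrt d|z|}$. By Cauchy's formula, the supremum of any fixed derivative of $F$ over any fixed complex ball is bounded in $L^2$, uniformly in $n$.

\emph{Moments.} For $j=0$ we have $|X_0|\le1$. Let $j\ge1$. Take $V\in\mathrm{Gr}(d,j)$, a point $x\in V^\perp$ with $|x|\le1$, and a unit vector $\nu\in V$. Let $\nu_1,\dots,\nu_{j-1}$ be an orthonormal basis of $V\cap\nu^\perp$. Denote by $\mathcal Z(V,x,\nu)$ the number of zeros, in the unit ball of $V$, of
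\[
Y(y)=\big(F(x+y)-u,\ \partial_{\nu_1}F(x+y),\dots,\partial_{\nu_{j-1}}F(x+y)\big).
\]
Each $Y(y)$ is Gaussian with identity covariance, and $Y'$ does not involve $u$. By Lemma \ref{lem-zeros}, every moment of $\mathcal Z(V,x,\nu)$ is bounded uniformly in $V,x,\nu,n,u$.

The map $Y$ vanishes at each boundary point of the slice $\{F\ge u\}\cap(x+V)$ at which the normal is $\nu$. The area formula for the Gauss map therefore gives
\[
\big|\LK_0(\{F\ge u\}\cap(x+V);\psi)\big|\le\|\psi\|_\infty\int\mathcal Z(V,x,\nu)\,d\nu,
\]
where $d\nu$ is the uniform probability measure on the unit sphere of $V$. Slices with $|x|>1$ miss the support of $\psi$. The moment bound follows from \eqref{crofton} and Minkowski's inequality.

\emph{Tails.} Fix $u$. Suppose that $\E (X_0[\ge Q_i])^2\ge c>0$ for some $n=n_i$ and $Q_i\to\infty$. Let $F_i$ be the corresponding fields, let $F_i^\circ$ be independent copies, and put
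\[
F_i^*=e^{-1/Q_i}F_i+(1-e^{-2/Q_i})^{1/2}F_i^\circ.
\]
By Mehler's formula,
\begin{equation}\label{mehler}
\E\big(X(F_i)-X(F_i^*)\big)^2=2\sum_q(1-e^{-q/Q_i})\,\E (X_0[q])^2\ge c.
\end{equation}
The derivative bounds above make the $F_i$ tight in $C^2(\overline B(0,1))$, and $F_i-F_i^*\to0$ in probability in that space. Along a subsequence, $(F_i,F_i^*)$ converges in law to a pair $(F_\infty,F_\infty)$.

The vector $(F_\infty(x),\nabla F_\infty(x))$ is standard Gaussian. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, $u$ is almost surely a regular value of $F_\infty$ in $B(0,1)$. By the implicit function theorem and \eqref{defLK}, $X$ is continuous in the $C^2$ topology at every function with this property. Hence $X(F_i)-X(F_i^*)\to0$ in probability. Fourth moments are bounded, so the convergence holds in $L^2$. This contradicts \eqref{mehler}.
\end{proof}

\section{Proof of Lemma \ref{lem-corr}}\label{app-corr}

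Put $R=\sqrt n$. If $n$ is odd, the coordinates of each $\lambda\in\Lambda_n$ have odd sum. If $d=2$ and $n\equiv2\pmod4$, the first coordinate of each $\lambda$ is odd. In both cases $S_q=\emptyset$ for odd $q$, and $f_n$ changes sign under translation by $(\frac12,\dots,\frac12)$, respectively by $(\frac12,0)$.

\medskip\noindent\emph{Part (a).} If $\lambda+\mu=\xi\ne0$, then $\lambda$ lies on the hyperplane $2\langle\lambda,\xi\rangle=|\xi|^2$. For $d=2$ this gives $M_n\le2$, and also $S_4^*=\emptyset$. For $d\ge3$, choose three coordinates on which $\xi$ is not identically zero, and fix the remaining coordinates of $\lambda$. A plane section of a sphere $|x|^2=n'\le n$ contains $O(n^\eps)$ points of $\Z^3$; see \cite[\S2]{BR}. Thus $M_n\ll R^{d-3+\eps}$, which is $o(N)$ by \eqref{sizeN}.

\medskip\noindent\emph{Parts (b) and (c).} The bound on $S_6$ for $d=2$ is due to Bombieri and Bourgain \cite{BB}. The bounds on $S_4^*$ and $S_6$ for $d=3$ are due to Benatar and Maffucci \cite{BM}. The others follow from $|S_3|\le NM_n$ and $|S_5|^2\le|S_4||S_6|$.

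\medskip\noindent\emph{Part (d).} By \eqref{sizeN} we need $|S_4|\ll R^{3d-8+\eps}$ and $|S_3|\ll R^{2d-6+\eps}$. The first bound is due to Bourgain and Demeter. For $d=4$ it is \cite[Theorem 4.1(a)]{BD1}. For $d\ge5$ it is the case $p=4$, $f=Nr_n$ of \cite[Theorem 2.7]{BD2}, which states that $\|f\|_p\ll R^{\frac{d-2}2-\frac dp+\eps}\|f\|_2$ when $f$ has frequencies in $\Lambda_n$ and $p\ge\frac{2(d-1)}{d-3}$.

For $S_3$ we count pairs $\lambda,\mu\in\Lambda_n$ with $\langle\lambda,\mu\rangle=-n/2$. Write $\lambda=(x,s)$ and $\mu=(y,t)$ with $x,y\in\Z^3$. By symmetry we may assume that $x\ne0$.

Suppose first that $y\in\R x$, and fix $\lambda$. The inner product determines $y$ as an affine function of $t$. The equation $|\mu|^2=n$ then leaves at most two values for the last coordinate of $t$ once the others are fixed. There are thus $O(NR^{d-4})=O(R^{2d-6+\eps})$ such pairs.

Otherwise $x,y$ are linearly independent, and $(s,t)$ determines their Gram matrix. We use the bound of Venkov and Pall \cite[Proposition 3.4]{ELMV}: the number of pairs in $\Z^3$ with a given non-singular Gram matrix, with entries at most $n$, is $O(hn^\eps)$, where $h^2$ is the largest square dividing $|x|^2$, $2\langle x,y\rangle$ and $|y|^2$. Here $h\le R$ and $|s|^2\equiv|t|^2\equiv n\pmod{h^2}$.

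If $p^{2a}\mid b^2-c^2$, then $b\equiv\pm c\pmod{p^a}$. So, given $h$ and all but the last coordinate of $s$, that coordinate lies in $O(h^\eps)$ classes modulo $h$. This leaves $O(R^{d-3+\eps}/h)$ choices for $s$, and likewise for $t$. The total is $\ll R^{2d-6+\eps}\sum_{h\le R}h^{-1}$, as required.

\medskip\noindent\emph{Part (e).} We use Magyar's approximation formula \cite[Lemma 1]{Mag}; see also \cite[\S2]{Hug}. For $d\ge4$, uniformly in $x$,
\begin{equation}\label{magyar}
Nr_n(x)=C_dR^{d-2}\sum_{q\le R}\sum_{l\in\Z^d}K(q,l)\,\chi(qx-l)\,\widehat\sigma\big(R(x-l/q)\big)+O\big(R^{\frac{d-1}2+\eps}\big).
\end{equation}
Here $\chi$ is a fixed smooth function supported in $[-\frac14,\frac14]^d$. The function $\widehat\sigma$ is the Fourier transform of the uniform measure on the unit sphere, so $|\widehat\sigma(y)|\ll(1+|y|)^{-1}$. Finally,
\[
K(q,l)=q^{-d}\sum_{a\in(\Z/q\Z)^\times}\ \sum_{b\in(\Z/q\Z)^d}e^{2\pi i(a(|b|^2-n)+\langle b,l\rangle)/q}.
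\]
The same references give, uniformly in $l$, the Gauss bound $|K(q,l)|\ll q^{1-d/2}$ and, for $(q,2n)=1$, the Weil bound $|K(q,l)|\ll q^{-(d-1)/2+\eps}$. For coprime $q_1,q_2$, the Chinese remainder theorem gives $K(q_1q_2,l)=K(q_1,l_1)K(q_2,l_2)$ for suitable $l_1,l_2$.

Define a completely multiplicative function $\kappa$ by $\kappa(p)=1/p$ if $d=4$ and $p\mid2n$, and $\kappa(p)=p^{-4/3}$ otherwise. The bounds above give $|K(q,l)|\ll\kappa(q)$. By Euler products and \eqref{sizeN},
\begin{equation}\label{kappa}
\frac{R^{d-2}}N\sum_{q\ge1}\kappa(q)\ll1,\qquad\sum_{q>Y}\kappa(q)\le Y^{-1/4}\sum_{q\ge1}\kappa(q)q^{1/4}\ll Y^{-1/4}n^\eps.
\end{equation}

Take $Y=R^{1/3}$ and fix $x$. For each $q$ at most one $l$ contributes to \eqref{magyar}. By \eqref{kappa}, the terms with $q>Y$ contribute $O(R^{-1/12+\eps})$ to $r_n(x)$. The terms with $q\le Y$ and $|x-l/q|\ge\frac12Y^{-2}$ contribute $O(R^{-1/3})$. The error term contributes $O(R^{-1/2+\eps})$.

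Distinct rational points with denominators at most $Y$ are at distance at least $Y^{-2}$. So in all the remaining terms $l/q$ is one and the same point $\xi$, and $q$ is a multiple of its least denominator $q_\xi$. By \eqref{kappa} and $\kappa(q_\xi)\le1/q_\xi$, these terms contribute $O(q_\xi^{-1}(1+R|x-\xi|)^{-1})$. With $Q=14d$ we obtain
\[
|r_n(x)|^Q\ll R^{-d}+\sum_{\xi\in\mathbb Q^d}q_\xi^{-Q}(1+R|x-\xi|)^{-Q}.
\]
Modulo $\Z^d$ there are at most $q^d$ points with $q_\xi=q$. Hence
\[
\int_{\T^d}r_n^Q\ll R^{-d}\Big(1+\sum_{q\ge1}q^{d-Q}\Big)\ll n^{-d/2}.\tag*{\qed}
\]

\section{Proof of Lemma \ref{expval}}\label{app-mean}

Lemma \ref{expval} is the case $g=F$ of the following form of the Gaussian Kinematic Formula \cite{AT}. We include a proof to show that the Hessian may be degenerate.

\begin{lemma}\label{lem-mean}
Let $g$ be a smooth centred stationary Gaussian field on $\R^d$, with variance $\sigma^2>0$ and positive definite gradient covariance $G$. Then $\E X(g)=m_k(u/\sigma)\,w_j(G/\sigma^2)$.
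\end{lemma}

\begin{proof}
We may assume that $\sigma=1$. The case $k=d$ is immediate. Consider next $k=0$, in any dimension $d\ge1$. At a fixed point, $\nabla g$ is independent of $(g,H)$, where $H=\nabla^2g$, and $\E[H\mid g]=-gG$.

Let $V$ be a fixed hyperplane. By stationarity, $\E[H_{ab}H_{a'b'}]$ is symmetric in its four indices. Expand each monomial of $\det(-H|_V)$ into Wick products. A term in which two rows are contracted cancels against the term obtained by exchanging their columns. So the determinant equals its own Wick ordering. The conditional expectation of a Wick product is the Wick product of the conditional expectations \cite{Jan}, and ${:}g^{d-1}{:}=H_{d-1}(g)$. Therefore
\[
\E[\det(-H|_V)\mid g=u]=H_{d-1}(u)\det G|_V.
\]
For $p\ne0$ we have $\det G|_{p^\perp}=\det G\,\langle p,G^{-1}p\rangle/|p|^2$. Write $\nabla g=G^{1/2}\xi$ with $\xi$ standard Gaussian. Then \eqref{KR} gives
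\[
\E X(g)=\frac{H_{d-1}(u)\phi(u)}{d\omega_d}\,\det G\;\E\big[|\xi|^2|G^{1/2}\xi|^{-d}\big]=\frac{H_{d-1}(u)\phi(u)}{(2\pi)^{d/2}}\sqrt{\det G}.
\]
The last step uses $\E|\xi|^{2-d}=d\omega_d(2\pi)^{-d/2}$ and the fact that $|G^{1/2}\theta|^{-d}$ has mean $(\det G)^{-1/2}$ on the unit sphere.

For $0<k<d$, apply this result to the restriction of $g$ to each slice in \eqref{crofton}, whose gradient covariance is $G|_V$. Fubini's theorem applies because the version of \eqref{KR} with $|\Xi|$ is bounded uniformly over the slices.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} R. J. Adler, J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AW} J.-M. Aza\"is, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{BM} J. Benatar, R. W. Maffucci, Random waves on $\T^3$: nodal area variance and lattice point correlations, \emph{Int. Math. Res. Not.} (2019); arXiv:1708.07015.

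\bibitem{BiDe} H. Bierm\'e, A. Desolneux, The anisotropy of 2D or 3D Gaussian random fields through their Lipschitz-Killing curvature densities (2025).

\bibitem{BB} E. Bombieri, J. Bourgain, A problem on sums of two squares, \emph{Int. Math. Res. Not.} (2015).

\bibitem{BD1} J. Bourgain, C. Demeter, New bounds for the discrete Fourier restriction to the sphere in four and five dimensions, \emph{Int. Math. Res. Not.} (2015); arXiv:1310.5244.

\bibitem{BD2} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015).

\bibitem{BR} J. Bourgain, Z. Rudnick, Restriction of toral eigenfunctions to hypersurfaces and nodal sets, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem{Cam} V. Cammarota, Nodal area distribution for arithmetic random waves, \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem{CMMR} V. Cammarota, R. W. Maffucci, D. Marinucci, M. Rossi, Correlation structure and resonant pairs for arithmetic random waves, arXiv:2312.13166.

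\bibitem{CMR} V. Cammarota, D. Marinucci, M. Rossi, Lipschitz-Killing curvatures for arithmetic random waves, arXiv:2010.14165.

\bibitem{CL} G. Cherubini, N. Laaksonen, On the variance of the nodal volume of arithmetic random waves, arXiv:2007.12143.

\bibitem{DNPR} F. Dalmao, I. Nourdin, G. Peccati, M. Rossi, Phase singularities in complex arithmetic random waves, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{DL} D. N. Diatta, A. Lerario, Low-degree approximation of random polynomials, \emph{Found. Comput. Math.} 22 (2022).

\bibitem{DSP} W. Duke, R. Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, \emph{Invent. Math.} 99 (1990).

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel, A. Venkatesh, The distribution of closed geodesics on the modular surface, and Duke's theorem, \emph{Enseign. Math.} 58 (2012).

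\bibitem{EL} A. Estrade, J. R. Le\'on, A central limit theorem for the Euler characteristic of a Gaussian excursion set, \emph{Ann. Probab.} 44 (2016).

\bibitem{Fed} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959).

\bibitem{GMPPS} L. Gass, D. Marinucci, G. Peccati, F. Pistolato, M. Stecconi, Universal cancellations in uniform random waves, arXiv:2512.17076.

\bibitem{GS} L. Gass, M. Stecconi, The number of critical points of a Gaussian field: finiteness of moments, arXiv:2305.17586.

\bibitem{Gro} E. Grosswald, \emph{Representations of Integers as Sums of Squares}, Springer, 1985.

\bibitem{Hug} K. Hughes, The discrete spherical averages over a family of sparse sequences, arXiv:1609.04313.

\bibitem{Iwa} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer. Math. Soc., 1997.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.

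\bibitem{KV} M. Kratz, S. Vadlamani, CLT for Lipschitz-Killing curvatures of excursion sets of Gaussian fields, arXiv:1607.07507.

\bibitem{KKW} M. Krishnapur, P. Kurlberg, I. Wigman, Nodal length fluctuations for arithmetic random waves, \emph{Ann. of Math.} 177 (2013).

\bibitem{KWY} P. Kurlberg, I. Wigman, N. Yesha, The defect of toral Laplace eigenfunctions and arithmetic random waves, \emph{Nonlinearity} 34 (2021).

\bibitem{Mag} A. Magyar, On the distribution of lattice points on spheres and level surfaces of polynomials, \emph{J. Number Theory} 122 (2007).

\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi, I. Wigman, Non-universality of nodal length distribution for arithmetic random waves, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem{Mul} D. M\"uller, A central limit theorem for Lipschitz-Killing curvatures of Gaussian excursions, arXiv:1607.06696.

\bibitem{NS} F. Nazarov, M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, \emph{J. Math. Phys. Anal. Geom.} 12 (2016).

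\bibitem{NP} I. Nourdin, G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge Univ. Press, 2012.

\bibitem{ORW} F. Oravecz, Z. Rudnick, I. Wigman, The Leray measure of nodal sets for random eigenfunctions on the torus, \emph{Ann. Inst. Fourier} 58 (2008).

\bibitem{PR} G. Peccati, M. Rossi, Quantitative limit theorems for local functionals of arithmetic random waves, arXiv:1702.03765.

\bibitem{RW} Z. Rudnick, I. Wigman, On the volume of nodal sets for eigenfunctions of the Laplacian on the torus, \emph{Ann. Henri Poincar\'e} 9 (2008).

\bibitem{Str} D. W. Stroock, Homogeneous chaos revisited, \emph{S\'eminaire de Probabilit\'es XXI}, Springer, 1987.

\bibitem{Vid} A. Vidotto, Random Lipschitz-Killing curvatures: reduction principles, integration by parts and Wiener chaos, arXiv:2108.01354.

\bibitem{XZ} G. Xie, C. Zhang, Sharp bounds for toral eigenfunctions and threefold additive energy on circles, arXiv:2610.37423.

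\end{thebibliography}

\end{document}
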